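\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{intrormk}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Crit}{\mathcal{C}}

\title{A short proof of the normal form theorem\\ for contracting rigid germs.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Ruggiero, a contracting rigid germ $f$ with injective internal
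action has a partial normal form governed by finitely many primary and secondary
resonances. We deduce this theorem, in its most general version, from one
elementary lemma on the linear equation $\psi\circ f-\psi M=\theta$. The same
lemma shows in a few lines that, when only one coordinate is left out of the
normal form, $f$ can be made affine in that coordinate.
\end{abstract}

\section*{Introduction}

A holomorphic germ $f:(\C^d,0)\to(\C^d,0)$ is \emph{contracting} if the spectrum
of $df_0$ lies in the open unit disc. If $0$ is not an eigenvalue, the
Poincar\'e-Dulac theorem provides a polynomial normal form (see
\cite{Ste,RR,Ber}). Otherwise the critical sets $\Crit(f^n)$ of the iterates must
be taken into account. One calls $f$ \emph{rigid} if their union
$\Crit(f^\infty)$ is a (possibly empty) divisor with simple normal crossings.

This notion goes back to Favre \cite{Fav}, who studied it in dimension $2$ in
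connection with Kato surfaces; it also supplies the local models for plane
superattracting germs \cite{FJ}. Normal forms in arbitrary dimension were found
by Ruggiero \cite{Rug}. The purpose of this note is to give a short proof of his
theorem.

\medskip

Let $\lambda=(\lambda_1,\dots,\lambda_s)$ list the non-zero eigenvalues of
$df_0$, and let $W_1,\dots,W_q$ be the components of $\Crit(f^\infty)$. The
\emph{internal action} of $f$ is the matrix $A=(a_{lk})$ defined by
$f^*W_k=\sum_l a_{lk}W_l$. A component is \emph{periodic} if it is fixed by a
power of $f^*$; we let $r$ be the number of periodic components, and $p=q-r$.

Vectors are rows, and their products are taken entry by entry. We put
$\one=(1,\dots,1)$ and $x^n=\prod_i x_i^{n_i}$. For an integer matrix $M$, the
vector $x^M$ has entries $(x^M)_j=\prod_i x_i^{M_{ij}}$. A map $\sigma$ of $\C^s$
is in \emph{Poincar\'e-Dulac normal form} if each $\sigma_k-\lambda_kx_k$ is a
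linear combination of monomials $x^n$ in $x_1,\dots,x_{k-1}$ with
$\lambda^n=\lambda_k$.

\begin{introthm}[Ruggiero]\label{thm:A}
Consider a contracting rigid germ $f$ with $\det A\ne0$. Assume that $f^*$ fixes
each periodic component, and that $df_0$ vanishes on its generalized kernel. Then
there are holomorphic coordinates $(x,y,z)\in\C^s\times\C^p\times\C^{d-s-p}$ in
which
\[
f(x,y,z)=\Big(\sigma(x),\ \beta\,x^Ey^D\big(\one+g(x)\big),\ h(x,y,z)\Big),
\]
where
\begin{itemize}
\item $\sigma$ is a polynomial contraction in Poincar\'e-Dulac normal form, and
$df_0=d\sigma_0\oplus0$; in particular $dh_0=0$;
\item $\beta\in(\C^*)^p$, the matrices $E,D$ have entries in $\N$, and
$\det D\neq0$;
\item $\{y^\one=0\}\subseteq\Crit(f^\infty)\subseteq\{x^\one y^\one=0\}$;
\item $g$ is a polynomial map, and each of its monomials $x^n$ is \emph{secondary
resonant}: $|n|\ge1$ and $\lambda^n$ is an eigenvalue of $A$.
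\end{itemize}
\end{introthm}

The fibers of $(x_1,\dots,x_k)$ for $k\le s$, and those of $(x,y)$, therefore
form a nested family of invariant foliations.

\begin{intrormk}
We prove the general version \cite[Theorem 3.7]{Rug}, in which the periodic
components may be permuted and $df_0$ may have a nilpotent part (Theorem
\ref{thm:main} below). As in \cite{Rug}, $\C$ may be replaced by any complete
metrized field of characteristic $0$ containing the eigenvalues of $df_0$.
\end{intrormk}

The proof in \cite{Rug} (see also the earlier \cite{Rug0}) goes through three
conjugacy theorems, each with its own convergence argument. Two of them rest on a
formal step, where a non-linear conjugacy relation is expanded by means of
matrices of multi-indices and its leading terms are identified.

Here we keep $f$ fixed and look for good coordinate functions. All three
normalizations then amount to inverting, up to resonant terms, the linear operator
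\[
L\psi=\psi\circ f-\psi M
\]
for a suitable constant matrix $M$. We do this once, directly on convergent
series and with a single estimate. No conjugacy relation has to be expanded, and
permuted components cost only a telescoping sum.

The ingredients are classical. Triangular elimination of non-resonant monomials
is found in \cite[Appendix]{RR}. Cowen and MacCluer \cite{CM} and Bridges
\cite{Bri} solve Schr\"oder's equation by splitting the composition operator into
a finite triangular block and a small remainder. The series inverting $L$ in high
order, the use of logarithms, and the idea of treating the Poincar\'e-Dulac
coordinates one at a time occur in the convergence steps of \cite{Rug}. Our
observation is that, put in the form of Lemmas \ref{lem:add} and \ref{lem:mult},
these tools also dispose of the formal steps. No normal form theorem, not even
that of Poincar\'e-Dulac, is assumed.

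\medskip

Section \ref{sec:coh} contains the two lemmas. Sections \ref{sec:lin},
\ref{sec:prim} and \ref{sec:sec} apply them to the periodic components, to the
other non-zero eigenvalues, and to the non-periodic components. Section
\ref{sec:aff}, which is not needed for Theorem \ref{thm:A}, gives a new proof of
\cite[Theorem 4.1]{Rug}.

\section{Cohomological Equations}\label{sec:coh}

From now on $\K$ is a complete metrized field of characteristic $0$, and
$f:(\K^d,0)\to(\K^d,0)$ is a contracting analytic germ such that $df_0$ has its
eigenvalues in $\K$. By Ostrowski's theorem, $|1/n|$ grows at most polynomially
and $|1/n!|$ at most exponentially. Hence $\exp$, $\log$ and termwise integration
are available for convergent series.

Let $\m$ be the ideal of convergent series vanishing at $0$, and set
$T\phi=\phi\circ f$. Write $[\phi]$ for the class of $\phi\in\m$ in $V=\m/\m^2$,
on which $T$ acts as the transpose of $df_0$. We split $V=V_*\oplus V_0$, with
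$T$ invertible on $V_*$ and nilpotent on $V_0$; thus $\dim V_*=s$.

Fix an integer $\eta\geq1$ and germs $x_1,\dots,x_s\in\m$ whose classes form a
basis of $V_*$ such that
\begin{equation}\label{eq:adapted}
T^\eta[x_i]\in\xi_i[x_i]+\operatorname{span}\big([x_1],\dots,[x_{i-1}]\big).
\end{equation}
The $\xi_i$ are the $\eta$-th powers of the non-zero eigenvalues of $df_0$, so
$0<|\xi_i|<1$.

\begin{defi}
Let $M\in\mathrm{GL}_b(\K)$. A monomial $x^n$ with $|n|\geq1$ is
\emph{$M$-resonant} if $\xi^n$ is an eigenvalue of $M^\eta$. A vector of
polynomials in $x$ is $M$-resonant if all its monomials are.
\end{defi}

There are finitely many such monomials, because $\xi^n\to0$ as $|n|\to\infty$
and $\det M\neq0$. Let $\M_k$ be the space of rows of length $b$ with entries in
$\m^k$, and put $L\psi=T\psi-\psi M$.

\begin{lem}\label{lem:add}
For $k\geq1$, every $\theta\in\M_k$ can be written as
\[
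\theta=\rho(x)+L\psi,
\]
where $\psi$ and $\rho(x)$ belong to $\M_k$, and $\rho$ is $M$-resonant.
\end{lem}

\begin{proof}
Since
\[
T^\eta\psi-\psi M^\eta=L\Big(\sum_{j=0}^{\eta-1}(T^j\psi)M^{\eta-1-j}\Big),
\]
we may replace $(f,M)$ by $(f^\eta,M^\eta)$ and suppose that $\eta=1$. Using a
triangularizing basis of $V_0$, complete $x$ to coordinates $t=(t_1,\dots,t_d)$
with
\begin{equation}\label{eq:tri}
Tt_i\equiv\xi_it_i+\sum_{j<i}c_{ij}t_j \pmod{\m^2},
\qquad \xi_i=0\ \text{ for } i>s.
\end{equation}
We argue by descending induction on $k$.

\emph{Large $k$.} Fix $\Lambda$ with $\max|\xi_i|<\Lambda<1$. Choose positive
numbers $R_1,\dots,R_d$ successively, so that
$|\xi_i|R_i+\sum_{j<i}|c_{ij}|R_j<\Lambda R_i$. For all small $\varepsilon>0$,
the submultiplicative norm $\|\sum a_nt^n\|=\sum|a_n|(\varepsilon R)^n$ satisfies
$\|Tt_i\|\le\Lambda\|t_i\|$, and hence
\[
\|T\phi\|\le\Lambda^k\|\phi\|\qquad\text{for }\phi\in\m^k.
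\]
Suppose that $\Lambda^k\sum_{i,j}|(M^{-1})_{ij}|<1$, and take $\varepsilon$ so
small that the entries of $\theta$ have finite norm. Then
\[
\psi=-\sum_{j\ge0}(T^j\theta)M^{-j-1}
\]
converges in norm to an element of $\M_k$, and $L\psi=\theta$.

\emph{From $k+1$ to $k$.} It suffices to decompose $\theta$ modulo $\M_{k+1}$.
Give $t^n$ the weight $\sum_i i\,n_i$. By \eqref{eq:tri}, for $|n|=k$ and
$c\in\K^b$ we have
\[
L(t^nc)\equiv t^nc\,(\xi^n\Id-M)+(\text{terms of degree $k$ and smaller weight})
\pmod{\M_{k+1}}.
\]
Go through the monomials $t^n$ of degree $k$ in order of decreasing weight. If
$\xi^n\Id-M$ is invertible, remove the term in $t^n$ from $\theta$ by subtracting
a suitable $L(t^nc)$. If it is not, then $\xi^n\neq0$, since $M$ is invertible.
So $t^n$ involves only $x$ and is $M$-resonant, and we move this term to $\rho$.
At the end no term of degree $k$ is left.
\end{proof}

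Exponentiating gives a multiplicative version. We write $\one+\m$ for the group
of rows, of any given length, with entries in $1+\m$.

\begin{lem}\label{lem:mult}
Suppose that $M$ has integer entries. For every $U\in\one+\m$ there are
$\Phi\in\one+\m$ and an $M$-resonant $g$ such that
\[
U\cdot(\Phi\circ f)=\Phi^M\big(\one+g(x)\big).
\]
\end{lem}

\begin{proof}
Write $U\sim U'$ if $U'=Ue^{L\psi}$ for some $\psi\in\M_1$. As
$e^{L\psi}=(\Phi\circ f)/\Phi^M$ for $\Phi=e^\psi$, we must show that
$U\sim\one+g$ with $g$ an $M$-resonant map.

Assume that $U\sim(\one+g)e^\theta$, with $g$ resonant and $\theta\in\M_k$. For
$k=1$ this holds with $g=0$ and $\theta=\log U$. Write $\theta=\rho+L\psi$ by
Lemma \ref{lem:add}. Since $(\one+g)e^\rho\equiv\one+g+\rho$ modulo $\M_{k+1}$,
\[
U\sim(\one+g)e^{\rho}=(\one+g+\rho)e^{\theta'}
\qquad\text{with }\theta'\in\M_{k+1},
\]
so the assumption passes to $k+1$. Once $k$ exceeds the degrees of all resonant
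monomials, $\rho=0$ and $U\sim\one+g$.
\end{proof}

\section{Linear Part}\label{sec:lin}

For the rest of the paper $f$ is rigid and $\det A\neq0$. Rigidity means that the
Jacobians $\det d(f^n)$, $n\ge1$, are non-zero, and that their irreducible
factors are, up to units, the members $w_1,\dots,w_q$ of a partial system of
coordinates. If $w_k$ divides $\det d(f^n)$, then $Tw_k$ divides
$\det d(f^{n+1})$ by the chain rule. So $Tw_k$ is a unit times a monomial in $w$,
whose exponent is the $k$-th column of $A$.

The order of vanishing of $T^nw_k$ does not decrease with $n$. It stays equal to
$1$ exactly when each $(f^*)^nW_k$ is a single reduced component. As $A$ is
injective and there are finitely many components, this happens exactly when $W_k$
is periodic. Write $w=(u,y)$, where $u=(u_1,\dots,u_r)$ corresponds to the
periodic components. It follows that $[y_j]\in V_0$ for all $j$, and that
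\begin{equation}\label{eq:start}
u\circ f=\alpha\,u^B\,U,\qquad y\circ f=\beta\,u^Cy^D\,U',\qquad
A=\begin{pmatrix}B&C\\0&D\end{pmatrix},
\end{equation}
where $B$ is a permutation matrix, $\alpha,\beta$ have entries in $\K^*$, and
$U,U'\in\one+\m$. In particular $\det D\neq0$.

Let $\eta$ be the order of $B$ (with $\eta=1$ if $r=0$). The classes $[u_i]$ are
eigenvectors of $T^\eta$ with non-zero eigenvalues $\xi_i$, and they span a
$T$-invariant subspace $H\subseteq V_*$. For each generalized eigenspace
$V_\mu\subseteq V_*$ of $T$, lift to $V_\mu$ a basis of $V_\mu/(V_\mu\cap H)$
that triangularizes $T$. Listing these bases by non-increasing $|\mu|$, we get
germs $v_1,\dots,v_{s-r}$ with $[v_k]\in V_{\mu_k}$ and
$|\mu_1|\ge\dots\ge|\mu_{s-r}|$, such that the classes of $x=(u,v)$ form a basis
of $V_*$ and
\begin{equation}\label{eq:v}
Tv_k\equiv\mu_kv_k+\ell_k(u,v_1,\dots,v_{k-1})\pmod{\m^2},
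\qquad \ell_k\text{ linear},\quad[\ell_k]\in V_{\mu_k}.
\end{equation}
Thus $x$ satisfies \eqref{eq:adapted}, with $\xi_{r+k}=\mu_k^\eta$. Finally,
choose $z$ so that the classes of $(y,z)$ form a basis of $V_0$.

We shall modify $u$, $v$ and $y$ in turn, never changing their classes in $V$,
and multiplying $u$ and $y$ only by elements of $\one+\m$. Therefore $(x,y,z)$
remains a system of coordinates, $\Crit(f^\infty)$ remains $\{u^\one y^\one=0\}$,
and \eqref{eq:adapted}, \eqref{eq:start}, \eqref{eq:v} remain valid (with new
$U,U'$).

\begin{prop}\label{prop:u}
We can arrange that $u\circ f=\alpha u^B$.
\end{prop}

\begin{proof}
No monomial is $B$-resonant, since $B^\eta=\Id$ and $|\xi^n|<1$ for $|n|\geq1$.
Lemma \ref{lem:mult} gives $\Phi$ with $U\cdot(\Phi\circ f)=\Phi^B$. Then
$(u\Phi)\circ f=\alpha(u\Phi)^B$, and we replace $u$ by $u\Phi$.
\end{proof}

\section{Primary Resonances}\label{sec:prim}

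As in \cite{Rug}, a monomial $x^n$ is \emph{primary resonant} for $v_k$ if
$\xi^n=\mu_k^\eta$. In our terms, it is resonant for the $1\times1$ matrix
$(\mu_k)$.

\begin{prop}\label{prop:v}
Without changing $u$, we can arrange that
\[
v_k\circ f=\mu_kv_k+\rho_k(u,v_1,\dots,v_{k-1})\qquad(1\le k\le s-r),
\]
where $\rho_k$ is a polynomial whose monomials are primary resonant for $v_k$.
\end{prop}

\begin{proof}
The monomials of $\ell_k$ are primary resonant for $v_k$. Indeed, each $[x_i]$
lies in the generalized eigenspace of $T^\eta$ for $\xi_i$, while $[\ell_k]$ lies
in the one for $\mu_k^\eta$.

Suppose that $v_1,\dots,v_{k-1}$ have been treated. By \eqref{eq:v} and Lemma
\ref{lem:add} with $M=(\mu_k)$,
\[
Tv_k-\mu_kv_k-\ell_k=\rho(x)+T\psi-\mu_k\psi,
\]
where $\psi\in\m^2$ and the monomials $x^n$ of $\rho$ satisfy $|n|\ge2$ and
$\xi^n=\mu_k^\eta$. Each variable $x_i$ occurring in such a monomial has
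$|\xi_i|>|\mu_k|^\eta$, so $\rho$ involves only $u,v_1,\dots,v_{k-1}$. Replacing
$v_k$ by $v_k-\psi$ thus gives the required equation, with $\rho_k=\ell_k+\rho$.
The earlier equations do not involve $v_k$ and are unaffected.
\end{proof}

\section{Secondary Resonances}\label{sec:sec}

Still following \cite{Rug}, we call $x^n$ \emph{secondary resonant} if
$|n|\geq1$ and $\xi^n$ is an eigenvalue of $D^\eta$, that is, if it is
$D$-resonant. For $B=\Id$ this agrees with the definition in Theorem \ref{thm:A},
because $\lambda^n\neq1$.

\begin{thm}\label{thm:main}
Let $f:(\K^d,0)\to(\K^d,0)$ be contracting and rigid, with $\det A\neq0$ and with
the eigenvalues of $df_0$ in $\K$. There are analytic coordinates
$(u,v,y,z)\in\K^r\times\K^{s-r}\times\K^p\times\K^{d-s-p}$ in which, writing
$x=(u,v)$,
\begin{equation}\label{eq:main}
f(x,y,z)=\Big(\alpha u^B,\ \mu v+\rho(x),\
\beta\,u^Cy^D\big(\one+g(x)\big),\ h(x,y,z)\Big),
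\end{equation}
where
\begin{itemize}
\item $\alpha,\mu,\beta$ have non-zero entries, $B$ is a permutation matrix,
$C,D$ have entries in $\N$, and $\det D\ne0$;
\item $\Crit(f^\infty)=\{u^\one y^\one=0\}$;
\item $\rho_k$ is a polynomial in $u,v_1,\dots,v_{k-1}$ whose monomials are
primary resonant for $v_k$;
\item $g$ is a polynomial map whose monomials are secondary resonant;
\item the linear part of $z\mapsto h(0,0,z)$ is nilpotent.
\end{itemize}
\end{thm}

\begin{proof}
Take $x$ as in Propositions \ref{prop:u} and \ref{prop:v}. Lemma \ref{lem:mult},
applied to $M=D$ and to the row $U'$ of \eqref{eq:start}, gives $\Phi$ and a
$D$-resonant $g$ with
\[
(y\Phi)\circ f=\beta\,u^Cy^D\,U'\cdot(\Phi\circ f)
=\beta\,u^C(y\Phi)^D\big(\one+g(x)\big).
\]
Replace $y$ by $y\Phi$ and set $h=z\circ f$. By \eqref{eq:start}, the span of the
$[y_j]$ is a $T$-invariant subspace of $V_0$. The linear part of $h(0,0,z)$
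represents the action of $T$ on the quotient of $V_0$ by this subspace, so it is
nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Here $B=\Id$, $\eta=1$ and $\xi=(\alpha,\mu)$ is an ordering of $\lambda$. Put
$\sigma(x)=(\alpha u,\mu v+\rho(x))$, and add $s-r$ zero rows to $C$ to obtain
$E$. Since $T$ vanishes on $V_0$, the entries of $y\circ f$ and $h$ lie in
$\m^2$, which means that $df_0=d\sigma_0\oplus0$.
\end{proof}

\begin{rmk}
As in \cite{Rug}, resonant monomials of degree $1$ are allowed in $\rho$. One
cannot ask for a Jordan matrix while keeping the $W_k$ as coordinate hyperplanes.
For $(u_1,u_2,v,z)\mapsto(au_1,au_2,av+u_1+u_2,u_1u_2z)$ with $0<|a|<1$, a Jordan
basis of $V_*$ contains a multiple of $[u_1]+[u_2]$, so it cannot also contain
multiples of both $[u_1]$ and $[u_2]$.
\end{rmk}

\section{Rigid Germs with $s+p=d-1$}\label{sec:aff}

When $z$ is a single variable, Lemma \ref{lem:mult} also normalizes $h$. The
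proofs in \cite{Fav,Rug} invert an integro-differential operator by means of
Cauchy estimates. We solve instead for the $z$-derivative of the new coordinate,
a device familiar from the construction of affine parameters on one-dimensional
stable leaves (see for instance \cite{KK}).

\begin{thm}[{\cite[Theorem 4.1]{Rug}}]
If $s+p=d-1$, then in \eqref{eq:main} we can take
\[
h(x,y,z)=\nu\,u^ly^m z+\omega(x,y),
\]
with $\nu\in\K^*$, $(l,m)\in\N^r\times\N^p$ non-zero, and $\omega$ analytic.
\end{thm}

\begin{proof}
The first $d-1$ components of \eqref{eq:main} do not depend on $z$, so
$\partial_zh$ divides $\det df$. Hence $\partial_zh=\nu u^ly^mU$ with
$\nu\in\K^*$ and $U\in1+\m$. Here $(l,m)\neq0$, because $\partial_zh(0)=0$ by
nilpotency. No monomial is resonant for $M=(1)$, so Lemma \ref{lem:mult} gives
$\Phi\in1+\m$ with $U\cdot(\Phi\circ f)=\Phi$. Put
$Z=\int_0^z\Phi(x,y,\tau)\,d\tau$. Then $(x,y,Z)$ are coordinates, and
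\[
\partial_z(Z\circ f)=(\Phi\circ f)\,\partial_zh=\nu u^ly^m\Phi
=\partial_z(\nu u^ly^mZ).
\]
So $Z\circ f-\nu u^ly^mZ$ depends only on $(x,y)$, and we replace $z$ by $Z$.
\end{proof}

\end{document}
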